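# The interlace reduction formulas by adding a leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Arratia–Bollobás–Sorkin reduction formulas for the two-variable interlace polynomial. It consists of one substitution in a linear system and one observation about graphs: after a leaf is attached to the pivot edge, the two graphs that must be compared arise by eliminating two different edges of the same graph. The method also shows that the three-term pivot formula is a formal consequence of the two-term loop formula.

## 1. The theorem

Graphs are finite and may have loops, but no multiple edges or multiple loops. The null graph is allowed. Let $r(G)$ and $n(G)$ be the rank and nullity of the adjacency matrix of $G$ over $\mathbb F_2$. Put $t=x-1$ and

$$m(G)=t^{\,r(G)}(y-1)^{n(G)},\qquad q(G)=\sum_{S\subseteq V(G)}m(G[S])\in\mathbb Z[x,y].$$

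We use the two graph operations of [2].

- The graph $G^a-a$ is obtained by toggling the adjacency $vw$ for all neighbours $v,w\ne a$ of $a$, including the loops $v=w$, and then deleting $a$.
- The *pivot* $G^{ab}$ is obtained by toggling $vw$ whenever $v,w\notin\{a,b\}$ have distinct nonempty sets of neighbours in $\{a,b\}$.

**Theorem** (Arratia, Bollobás and Sorkin [2, Theorem 6 and Corollary 7]). *If $a$ is a looped vertex of $G$, then*

$$q(G)=q(G-a)+t\,q(G^a-a).\tag{L}$$

*If $ab$ is an edge of $G$ and neither $a$ nor $b$ has a loop, then*

$$q(G)=q(G-a)+q(G^{ab}-b)+(t^2-1)\,q(G^{ab}-a-b).\tag{P}$$

*Moreover, $q$ is the only map from graphs to $\mathbb Z[x,y]$ that satisfies* (L) *and* (P) *and takes the value $y^k$ on the edgeless $k$-vertex graph $E_k$, for every $k\ge0$.*

## 2. Earlier proofs and what is new

The original proof rests on three identities, the first for a looped vertex and the other two for an edge with loopless ends:

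$$\text{(i) } n(G)=n(G^a-a),\qquad \text{(ii) } n(G)=n(G^{ab}-a-b),\qquad \text{(iii) } n(G-b)=n(G^{ab}-b).$$

They are proved in [2] by row and column operations on $3\times3$ and $6\times6$ block matrices. The extensions by Courcelle [5] and Traldi [9] reuse these identities. Traldi's derivation from the Tutte polynomial [10] uses similar block computations. Aigner and van der Holst [1] independently treated the one-variable loopless case.

The simplest earlier approach I know is that of Brijder and Hoogeboom [3]. It uses the principal pivot transform $A*X$, a partial inverse of the matrix $A$. They encode principal submatrices by auxiliary full-size matrices, prove a product formula for these, and deduce the general theorem

$$n\bigl((A*X)[Y]\bigr)=n\bigl(A[X\triangle Y]\bigr).$$

Identities (i)–(iii) follow once the graph operations are identified with such transforms, up to a swap of labels (see Glantz and Pelillo [7]). The paper [3] states the one-variable recursion, and the two-variable one follows by keeping track of $|S|$. The same authors obtain it in [4] within the theory of multimatroids and delta-matroids.

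Identities (i) and (ii) are instances of the classical fact that a Schur complement preserves nullity. We prove both by one substitution and claim no novelty for that step. Identity (iii) compares two graphs of the same order, and it is where the approach above needs more than a Schur complement.

**The new point is that (iii) needs no further linear algebra: it is (ii) applied twice to $G$ with a leaf attached.** Our proof therefore uses only the easiest case of the Brijder–Hoogeboom theorem, namely $|X|\le2$ and $Y=V\setminus X$, and proves that case directly. The principal pivot transform, the auxiliary matrices and their product formula all disappear, as do the block-matrix computations of [2].

Section 3 is the entire proof and relies on none of the references. Section 4 is an optional by-product: (P) can be dropped from the characterization of $q$. To my knowledge, both the leaf argument for (P) and this stronger characterization are new.

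Some related ideas deserve credit. A principal pivot transform can be written as a Schur complement of a larger matrix [8, Proposition 42], which is a matrix relative of our leaf. Pendant vertices are also a familiar tool for computing interlace polynomials [9, Section 3].

## 3. Proof of the theorem

### Step 1. Eliminate an edge

Let $e=\{a\}$ be a loop, or let $e=\{a,b\}$ be an edge with loopless ends. Write $G/e$ for $G^a-a$ or $G^{ab}-a-b$, respectively. For $s\in e$, let $s'$ be the other end of $e$, with $a'=a$ for a loop. If $G$ has adjacency matrix $A$, then $G/e$ has adjacency matrix

$$B_{vw}=A_{vw}+\sum_{s\in e}A_{vs'}A_{sw}\qquad(v,w\notin e).\tag{1}$$

For a loop this is the definition. For an edge $ab$, the sum is the determinant of the vectors $(A_{va},A_{vb})$ and $(A_{wa},A_{wb})$ in $\mathbb F_2^2$, which is $1$ exactly when they are distinct and nonzero.

In the system $Az=0$, the equation indexed by $s\in e$ reads

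$$z_{s'}=\sum_{w\notin e}A_{sw}z_w .$$

These equations just prescribe the unknowns indexed by $e$. Substituting them into the equation indexed by $v\notin e$ gives $\sum_{w\notin e}B_{vw}z_w=0$. So $A$ and $B$ have the same nullity, their ranks differ by $|e|$, and

$$m(G)=t^{|e|}\,m(G/e).\tag{2}$$

Let $q_T(G)$ be the sum of $m(G[S])$ over the sets $S\supseteq T$. We omit braces, writing $q_a$, $q_{ab}$ and so on. By (1), $G[S]/e=(G/e)[S\setminus e]$ whenever $S\supseteq e$. Summing (2) over induced subgraphs therefore gives

$$q_{e\cup T}(G)=t^{|e|}\,q_T(G/e)\qquad\text{for all }T\subseteq V(G)\setminus e.\tag{3}$$

Since $q(G)=q(G-a)+q_a(G)$, the case $e=\{a\}$, $T=\varnothing$ proves (L).

### Step 2. Add a leaf

Let $ab$ be an edge with loopless ends. Form $H$ from $G$ by adding a loopless vertex $c$ adjacent only to $b$. In $H$ we can eliminate either edge of the path $a\,b\,c$.

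- **$H/bc$ is $G-b$.** No remaining vertex is adjacent to $c$, so the pivot toggles nothing.
- **$H/ab$ is $G^{ab}-b$ with $a$ renamed $c$.** Pairs of old vertices are toggled as in $G^{ab}$. The vertex $c$ is adjacent to $b$ alone, so the pivot joins it to exactly the remaining neighbours of $a$ and leaves it loopless.

Applying (3) to each of the two edges gives

$$t^2\,q_a(G-b)=q_{abc}(H)=t^2\,q_a(G^{ab}-b).$$

Cancel $t^2$ in $\mathbb Z[x,y]$. Now split the sets $S\subseteq V(G)$ into those that omit $a$, those that contain $a$ but omit $b$, and those that contain both:

$$\begin{aligned}
q(G)&=q(G-a)+q_a(G-b)+q_{ab}(G)\\
&=q(G-a)+q_a(G^{ab}-b)+t^2\,q(G^{ab}-a-b),
\end{aligned}$$

where the last term comes from (3). As $q_a(G^{ab}-b)=q(G^{ab}-b)-q(G^{ab}-a-b)$, this is (P).

Finally, $q(E_k)=\sum_S(y-1)^{|S|}=y^k$. Every other graph has a loop or an edge with loopless ends, so (L) or (P) expresses its value through graphs with fewer vertices. Uniqueness follows by induction. ∎

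## 4. A by-product: the pivot formula is redundant

After (2), the proof of (P) used only that $m$ is an isomorphism invariant satisfying (2). This leads to a stronger characterization of $q$.

**Proposition.** *Every isomorphism-invariant map $f$ from graphs to $\mathbb Z[x,y]$ that satisfies* (L) *also satisfies* (P). *Hence $q$ is the only such map that satisfies* (L) *and takes the value $y^k$ on $E_k$ for all $k\ge0$.*

*Proof.* For a graph $G$ with vertex set $V$, put

$$\mu(G)=\sum_{S\subseteq V}(-1)^{|V\setminus S|}f(G[S]).$$

By Möbius inversion, $f(G)=\sum_S\mu(G[S])$. So it suffices to show that $\mu$ satisfies (2).

If $a$ is looped and $a\notin S$, then (L) gives $f(G[S\cup\{a\}])-f(G[S])=t\,f((G/a)[S])$. Taking the alternating sum over $S$ gives

$$\mu(G)=t\,\mu(G/a).\tag{4}$$

Now let $ab$ be an edge with loopless ends. Put $W=V\setminus\{a,b\}$, let $M$ be the adjacency matrix of $G[W]$, and let $\alpha,\beta\in\mathbb F_2^W$ be the neighbourhood vectors of $a$ and $b$ in $W$. Form $K$ from $G$ by putting a loop on $a$ and adding a looped vertex $c$ whose only other neighbour is $a$. Then $K/c=G$. Alternatively, we can eliminate $a$, $b$, $c$ in turn.

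1. Eliminating $a$ adds $\alpha\alpha^{\mathsf T}$ to the matrix on $W$. Now $b$ is looped, $c$ is loopless, and they are adjacent. Their neighbourhood vectors are $\alpha+\beta$ and $\alpha$.
2. Eliminating $b$ adds $(\alpha+\beta)(\alpha+\beta)^{\mathsf T}$. Now $c$ is looped, with neighbourhood vector $\beta$.
3. Eliminating $c$ adds $\beta\beta^{\mathsf T}$.

The resulting matrix is $M+\alpha\beta^{\mathsf T}+\beta\alpha^{\mathsf T}$, which by (1) is that of $G/ab$. Each vertex was looped when it was eliminated, so (4) gives

$$t\,\mu(G)=\mu(K)=t^3\,\mu(G/ab).$$

Cancelling $t$ completes the proof of (2) for $\mu$. ∎

The passage through $K$ is a mod 2 version of blowing up and blowing down, in the spirit of Fenn and Rourke's reduction of the Kirby moves to a single move [6].
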